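\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\degen}{\operatorname{degen}}
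\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Linear inequalities in primes]{Linear inequalities in primes: a short proof for all real coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Walker's asymptotic formula for the number of prime solutions to $m$ simultaneous linear inequalities in at least $m+2$ variables. The proof does not need the coefficients to be algebraic, so it also settles Walker's conjecture for transcendental coefficients. Apart from standard facts it uses two results: the qualitative theorem of Green--Tao--Ziegler, on which the original proof also rests, and the fundamental lemma of sieve theory for an interval.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The circle method counts the prime solutions of a generic system of $m$ linear equations once there are $2m+1$ variables. Higher order Fourier analysis brings this number down to $m+2$. This was shown by Green and Tao \cite{GT10}, subject to two conjectures that were proved in \cite{GT12} and \cite{GTZ12}. To state the result, put $\Lambda'(n)=\log n$ if $n$ is prime and $\Lambda'(n)=0$ otherwise. For squarefree $q$ let
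\[
\Lambda_q(n):=\frac{q}{\varphi(q)}1_{(n,q)=1}=\prod_{p\mid q}\Lambda_p(n)
\]
be the local von Mangoldt function, often written $\Lambda_{\Z/q\Z}$.

\begin{Theorem}[{Green--Tao--Ziegler, \cite[Main Theorem]{GT10}}]\label{GTZ}
Fix non-constant affine-linear forms $\phi_1,\dots,\phi_t:\Z^r\to\Z$, no two of which have proportional linear parts. Then, uniformly over convex sets $K\subset[-N,N]^r$ on which all the forms are positive,
\[
\sum_{\bn\in K\cap\Z^r}\prod_{i=1}^t\Lambda'(\phi_i(\bn))=\vol(K)\prod_p\Big(\frac1{p^r}\sum_{\bn\in(\Z/p\Z)^r}\prod_{i=1}^t\Lambda_p(\phi_i(\bn))\Big)+o(N^r).
\]
\end{Theorem}

For inequalities with real coefficients, the classical tool is the method of Davenport and Heilbronn \cite{DH46}. Baker \cite{Ba67} treated one inequality in three primes, and Parsell \cite{Pa02} obtained a lower bound of the correct order for its number of solutions. Parsell's argument extends to give an asymptotic formula for $m$ generic inequalities in $2m+1$ primes (see \cite[Appendix B]{Wa19}). Walker \cite{Wa19}, building on his work on bounded weights \cite{Wa20}, reached $m+2$ variables when the coefficients are algebraic. He noted that his proof also covers almost all real matrices, and conjectured that the following non-degeneracy condition is the only restriction needed.

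\begin{Definition}[Dual degeneracy variety, \cite{Wa20}]
For $d\ge m+2$, a real $m$-by-$d$ matrix belongs to $V^*_{\degen}(m,d)$ if some non-zero vector in its row space is supported on at most two coordinates.
\end{Definition}

In this paper we reprove both of Walker's main theorems by a much shorter argument, which applies to all real coefficients. The first is \cite[Theorem 1.7]{Wa19} with the algebraicity hypothesis removed. We write $[N]=\{1,\dots,N\}$, and $\mathbf p$ denotes a vector of primes.

\begin{Theorem}[Main theorem, purely irrational version]\label{irrational}
Let $d\ge m+2$ and $\varepsilon>0$. Let $L\notin V^*_{\degen}(m,d)$ be a real $m$-by-$d$ matrix of rank $m$ whose row space contains no non-zero integer vector. Then, uniformly in $\bv\in\R^m$,
\[
\sum_{\mathbf p\in[N]^d}1_{[-\varepsilon,\varepsilon]^m}(L\mathbf p+\bv)=\frac1{\log^dN}\int_{[0,N]^d}1_{[-\varepsilon,\varepsilon]^m}(L\bx+\bv)\,d\bx+o_{L,\varepsilon}\Big(\frac{N^{d-m}}{\log^dN}\Big).
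\]
\end{Theorem}

\begin{Example}
Let $\tau=\sum_{n\ge1}10^{-n!}$ be Liouville's constant, and consider the system
\[
|p_1-\tau p_3-\tau^2p_4|\le\varepsilon,\qquad|p_2-\tau^2p_3-\tau p_4|\le\varepsilon.
\]
Its $2$-by-$2$ minors are non-zero and $\tau$ is transcendental, so Theorem \ref{irrational} applies. As $\tau+\tau^2<1$, the number of solutions in primes up to $N$ is $(4\varepsilon^2+o(1))N^2(\log N)^{-4}$.
\end{Example}

When the row space of $L$ contains integer vectors there are local factors, and the general result is best phrased as a comparison between two weighted counts.

\begin{Definition}
Given $L:\R^d\to\R^m$, a vector $\bv\in\R^m$, cut-offs $F:\R^d\to[0,1]$ and $G:\R^m\to[0,1]$, and functions $f_1,\dots,f_d$ on $[N]$, set
\[
T^{L,\bv}_{F,G,N}(f_1,\dots,f_d):=\frac1{N^{d-m}}\sum_{\bn\in[N]^d}F(\bn/N)G(L\bn+\bv)\prod_{j=1}^df_j(n_j).
\]
\end{Definition}

\begin{Theorem}[Main theorem]\label{main}
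Let $d\ge m+2$ and $\varepsilon,\sigma>0$, and let $L\notin V^*_{\degen}(m,d)$ be a real $m$-by-$d$ matrix of rank $m$. Suppose that $F:\R^d\to[0,1]$ and $G:\R^m\to[0,1]$ are $\sigma^{-1}$-Lipschitz and that $G$ vanishes outside $[-\varepsilon,\varepsilon]^m$. Let $w=w(N)$ tend to infinity, with $w\le\frac14\log N$ for large $N$, and put $W=\prod_{p\le w}p$. Then, uniformly in $\bv\in\R^m$,
\[
T^{L,\bv}_{F,G,N}(\Lambda',\dots,\Lambda')=T^{L,\bv}_{F,G,N}(\Lambda_W,\dots,\Lambda_W)+o_{L,\varepsilon,\sigma,w}(1).
\]
\end{Theorem}

\begin{Remark}
Walker's main theorem \cite[Theorem 1.16]{Wa19} is the case in which $L$ is algebraic, $F$ is supported on $[-1,1]^d$, $\|\bv\|_\infty=O(N)$ and $w=\log\log\log N$. (His sums run over $\Z^d$, but his weights vanish on the non-positive integers.) Theorem \ref{main} also proves \cite[Conjecture 1.21]{Wa19}. Walker proposed to approach that conjecture through a second one, concerning Goldston--Y{\i}ld{\i}r{\i}m weights \cite[Conjecture 9.6]{Wa19}. We use a different majorant, and make no claim about the second conjecture.
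\end{Remark}

\begin{Remark}
Theorem \ref{GTZ} is applied only to subsets of the vertices of a cube, in order to obtain the Gowers uniformity of the primes. This is the same deep input as in \cite{Wa19}. Quantitative versions have since been proved by Tao and Ter\"av\"ainen \cite{TT}, who suggest that Walker's result can be quantified too, and by Leng \cite{Le}, who saves any power of $\log N$. We use neither. We know of no earlier proof of Walker's theorem other than his own.
\end{Remark}

\section{The structure of the argument}

We keep the outline of \cite{Wa19}. One passes from $\Z$ to $\R$, parametrises $\ker L$, and applies the weighted Cauchy--Schwarz and variance argument of Green and Tao \cite[Appendices B and C]{GT10}. We also keep Walker's idea of comparing the majorant with a second local model, of modulus much smaller than $W$. Three changes account for the saving in length.

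First, we average over $\ker L$ with a Gaussian weight. A Gaussian vector splits exactly into independent pieces along the directions needed for the Cauchy--Schwarz inequality, and the auxiliary systems that arise are Gaussian again. This replaces the theory of normal forms. The cut-offs $F$ and $G$ are removed once, by a Fourier expansion.

Secondly, we majorise the primes by the integers with no prime factor up to $z=N^{1/\log y}$, where $y$ is a large constant. This loses a factor of $\log y$, whereas the fundamental lemma gives correlations to within $O(y^{-c})$. To compute these correlations we use Dirichlet's theorem to cut the average into short arithmetic progressions, a device familiar from Roth's theorem, and we sieve each progression. This disposes of all primes except the very small ones and those dividing the common differences. The exceptional primes have product at most $N^{1/2}$. We remove them one range $(t,t^2]$ at a time, using only the generalised von Neumann theorem for \emph{bounded} functions: each step loses a power of $\log t$ and gains a power of $t$. The correlations are only ever compared with one another, and never evaluated. So we need no rational reduction of $L$, no Davenport--Heilbronn argument and no lower bounds for diophantine approximation, in contrast to \cite[Sections 5, 8 and 9]{Wa19}.

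Thirdly, the weighted box norm produced by the Cauchy--Schwarz inequality is monotone in its weights. Once the majorant has been replaced by a bounded local model, that model may be replaced by its supremum. This takes the place of the structural analysis in \cite[Sections 10 and 11]{Wa19}.

Part \ref{P1} contains the Cauchy--Schwarz argument, and Part \ref{P2} contains the arithmetic. Theorem \ref{main} is proved in Part \ref{P3} and Theorem \ref{irrational} in Part \ref{P4}. No result of \cite{Wa19} or \cite{Wa20} is assumed.

\part{Preliminaries}\label{P1}

\section{Notation and conventions}

The integer $N$ is always large, and $e(x)=e^{2\pi ix}$. Implied constants may depend on the dimensions. The letter $c$ denotes a positive constant that depends only on the dimensions and may change from line to line. We write $P(y)=\prod_{p\le y}p$, and recall the elementary bounds
\begin{equation}\label{mertens}
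P(y)\le4^y,\qquad\log y\le\frac{P(y)}{\varphi(P(y))}\ll\log y\qquad(y\ge2).
\end{equation}
In particular the modulus $W$ of Theorem \ref{main} is at most $N^{1/2}$.

\emph{A function $f$ on $[N]$ is extended to $\Z$ by zero, and then to $\R$ by $f(x):=f(\lfloor x\rfloor)$.} This applies above all to
\[
\theta:=\Lambda'1_{(\sqrt N,N]}\qquad\text{and}\qquad\lambda_q:=\Lambda_q1_{[N]}.
\]

For $k\ge2$ and finitely supported $f:\Z\to\C$, we normalise the Gowers norm by
\[
\|f\|_{U^k}^{2^k}:=\frac1{N^{k+1}}\sum_{(n,\bh)\in\Z^{k+1}}\prod_{\omega\in\{0,1\}^k}\cC^{|\omega|}f(n+\omega\cdot\bh),
\]
where $\cC$ is complex conjugation. This is a norm, and it is unchanged when $f$ is translated or multiplied by $e(\alpha n)$. If the factor indexed by $\omega$ involves a function $f_\omega$ in place of $f$, the right-hand side has modulus at most $\prod_\omega\|f_\omega\|_{U^k}$. This is the Gowers--Cauchy--Schwarz inequality (see \cite[Appendix B]{GT10}). It implies
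\begin{equation}\label{realgowers}
\frac1{N^{k+1}}\Big|\int_{\R^{k+1}}\prod_{\omega\in\{0,1\}^k}\cC^{|\omega|}f(x+\omega\cdot\bh)\,dx\,d\bh\Big|\le\|f\|_{U^k}^{2^k},
\end{equation}
because fixing the fractional parts of $x$ and $\bh$ leaves a sum in which each $f_\omega$ is a translate of $f$.

We need one result from sieve theory.

\begin{Lemma}[Fundamental lemma]\label{FL}
Let $z\ge2$ and let $H\ge z^4$ be an integer. For each $p\le z$, let $\Omega_p$ be either a set of at most $d$ residue classes modulo $p$ or the set of all of them. Then the number of $t\in[H]$ lying in no $\Omega_p$ is
\[
\Big(1+O_d\big(e^{-\frac{\log H}{3\log z}}\big)\Big)H\prod_{p\le z}\Big(1-\frac{|\Omega_p|}p\Big)+O_d(H^{2/3}).
\]
\end{Lemma}

This is trivial if some $|\Omega_p|=p$. Otherwise it is \cite[Fundamental Lemma 6.3]{IK04} with weights of level $H^{1/2}$, the remainder for a squarefree modulus $l$ being at most $\prod_{p\mid l}d\ll_dl^{1/3}$.

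\section{Gaussian systems}

\begin{Definition}[Gaussian system]
Let $d\ge2$, and let $\Psi=(\psi_1,\dots,\psi_d):\R^r\to\R^d$ be a linear map such that any two of the forms $\psi_j$ are linearly independent. A \emph{Gaussian system} is a random vector
\[
\bX=(X_1,\dots,X_d)=\Psi(\bx)+\bb,
\]
where $\bb\in\R^d$ and the coordinates of $\bx$ are independent $\mathcal N(0,N^2)$ variables.
\end{Definition}

All estimates for Gaussian systems may depend on $\Psi$, but \emph{they are uniform in $\bb$}. Each $X_j$ is Gaussian with variance $\asymp N^2$, and remains so after conditioning on any one other coordinate.

\begin{Lemma}[Splitting]\label{split}
A Gaussian system can be realised in the form
\[
X_j=Y_j+\sum_{i\ne j}\mu_{ij}t_i\qquad(1\le j\le d),
\]
where $\mathbf Y$ is a Gaussian system and $t_1,\dots,t_d$ are $\mathcal N(0,N^2)$ variables, independent of each other and of $\mathbf Y$. The numbers $\mu_{ij}$ are non-zero. They, and the linear map underlying $\mathbf Y$, depend only on $\Psi$.
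\end{Lemma}

\begin{proof}
For $j\ne i$ the form $\psi_j$ does not vanish identically on $\ker\psi_i$. So we may choose $\bu_i\in\ker\psi_i$ with $\mu_{ij}:=\psi_j(\bu_i)\ne0$ for all $j\ne i$. After shrinking these vectors, $I-\sum_i\bu_i\bu_i^T$ is positive definite, and hence equals $BB^T$ for an invertible $B$. Then $B\bx+\sum_it_i\bu_i$ has covariance $N^2I$, so it has the same law as $\bx$. Take $\mathbf Y=\Psi(B\bx)+\bb$.
\end{proof}

Write $t_i^0=t_i$, let $t_1^1,\dots,t_d^1$ be further independent copies, and put
\[
X_j^\omega:=Y_j+\sum_{i\ne j}\mu_{ij}t_i^{\omega_i}\qquad(\omega\in\{0,1\}^d).
\]
This does not depend on $\omega_j$. The $d2^{d-1}$ variables $X_j^\omega$ with $\omega_j=0$ involve distinct non-empty sets of the variables $t_i^0,t_i^1$. They therefore form a Gaussian system, which we call the \emph{doubled system}.

We embed $\{0,1\}^i$ in $\{0,1\}^d$ by appending zeros. For $f:[N]\to\C$ and bounded measurable $\nu:\R\to[0,\infty)$, define
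\[
D(f):=\prod_{\omega\in\{0,1\}^{d-1}}\cC^{|\omega|}f(X_d^\omega),\qquad
M(\nu):=\prod_{j<d}\ \prod_{\substack{\omega\in\{0,1\}^{d-1}\\\omega_j=0}}\nu(X_j^\omega),
\]
and $S(f;\nu):=\E\,D(f)M(\nu)$. The first part of the next lemma is a form of \cite[Corollary B.4]{GT10}. We write $\E_t$ for the average over $t$ with all other variables fixed.

\begin{Lemma}[Weighted Cauchy--Schwarz]\label{CS}
Let $\bX$ be a Gaussian system, let $\nu$ be as above, and let $f,f_1,\dots,f_d:[N]\to\C$.
\begin{enumerate}
\item Put $V_i:=\prod_{\omega\in\{0,1\}^{i-1}}\nu(X_i^\omega)$. If $|f_j|\le\nu$ for all $j<d$, then
\[
\Big|\E\prod_{j=1}^df_j(X_j)\Big|^{2^{d-1}}\le S(f_d;\nu)\prod_{i<d}(\E V_i)^{2^{d-1-i}}.
\]
\item We have $0\le S(f;\nu)\ll\|\nu\|_\infty^{(d-1)2^{d-2}}\|f\|_{U^d}^{2^{d-1}}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\textbf{Part (1).} For $0\le i<d$ let
\[
S_i:=\E\prod_{\omega\in\{0,1\}^i}\Big(\prod_{j\le i}\nu(X_j^\omega)^{1/2}\prod_{j>i}\cC^{|\omega|}f_j(X_j^\omega)\Big).
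\]
Then $S_0=\E\prod_jf_j(X_j)$ and $S_{d-1}=S(f_d;\nu)$. In $S_{i-1}$, the product of the factors with $j=i$ does not involve $t_i^0$ and is bounded by $V_i$. If $Z$ is the product of the other factors, the Cauchy--Schwarz inequality gives
\[
|S_{i-1}|^2\le\E V_i\cdot\E\big(V_i\,|\E_{t_i^0}Z|^2\big)=\E V_i\cdot S_i.
\]
Apply this for $i=1,\dots,d-1$.

\textbf{Part (2).} Allow the weight in $M$ to be a different function $\nu_j\ge0$ for each $j<d$, and fix one such $j$. The product $V$ of the factors containing $\nu_j$ involves neither $t_j^0$ nor $t_j^1$. Let $Z$ be the product of the other factors with $\omega_j=0$. The factors with $\omega_j=1$ multiply to give $\overline Z$, with $t_j^1$ in place of $t_j^0$. Hence
\[
S=\E\big(V\,|\E_{t_j^0}Z|^2\big).
\]
So $S$ is non-negative, and it does not decrease when $\nu_j$ is increased. Raising the weights one at a time to the constant $\|\nu\|_\infty$, we reduce to the case $\nu\equiv1$.

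For the same reason $\E(D(f)\mid Y_d=x)\ge0$ for every $x$. We may therefore replace the density of $Y_d$ by its upper bound $O(1/N)$. After translating $x$, this gives
\[
S(f;1)\ll\frac1N\E\,I(\bh),\qquad\text{where}\quad I(\bh):=\int_\R\prod_{\omega\in\{0,1\}^{d-1}}\cC^{|\omega|}f(x+\omega\cdot\bh)\,dx
\]
and $h_i=\mu_{id}(t_i^1-t_i^0)$. The density of $\bh$ on $\R^{d-1}$ is $O(N^{1-d})$. By the Cauchy--Schwarz inequality, and then by expanding the square and using \eqref{realgowers},
\[
S(f;1)^2\ll\frac1{N^{d+1}}\int_{\R^{d-1}}|I(\bh)|^2\,d\bh\le\|f\|_{U^d}^{2^d}.\qedhere
\]
\end{proof}

Taking $\nu\equiv1$, rescaling and permuting the coordinates, we obtain an analogue of the main estimate of \cite{Wa20}.

\begin{Corollary}[Bounded functions]\label{bounded}
For a Gaussian system $\bX$, functions $f_1,\dots,f_d:[N]\to\C$ and any $i\le d$,
\[
\Big|\E\prod_{j=1}^df_j(X_j)\Big|\ll\|f_i\|_{U^d}\prod_{j\ne i}\|f_j\|_\infty.
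\]
\end{Corollary}

\part{Pseudorandomness}\label{P2}

\section{Local models and Gowers norms}

Estimates of the following kind are known: compare \cite[Proposition 1.2]{TT} for the first part and \cite[Lemma 7.5]{Wa19} for the second. One calculation proves both.

\begin{Lemma}\label{local}
Let $k\ge2$.
\begin{enumerate}
\item Let $q\le N^{1/2}$ be squarefree, let $q'\mid q$, and suppose that every prime factor of $q/q'$ exceeds $y\ge2$. Then $\|\lambda_q-\lambda_{q'}\|_{U^k}^{2^k}\ll_ky^{-1/2}$.
\item With $W$ as in Theorem \ref{main}, we have $\|\theta-\lambda_W\|_{U^k}=o(1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\phi_\omega(n,\bh)=n+\omega\cdot\bh$, and let $K\subset[-1,1]^{k+1}$ be the convex set on which all the $\phi_\omega$ take values in $(0,1]$. For $A\subset\{0,1\}^k$, let $\beta_p(A)$ be the mean of $\prod_{\omega\in A}\Lambda_p\circ\phi_\omega$ on $(\Z/p\Z)^{k+1}$, and put $\beta_p=\beta_p(\{0,1\}^k)$. Any two of the forms are linearly independent modulo $p$, so inclusion-exclusion gives
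\begin{equation}\label{beta}
\beta_p(A)=(1-1/p)^{-|A|}\big(1-|A|/p+O(p^{-2})\big)=1+O(p^{-2}).
\end{equation}
For $f:[N]\to\R$ we expand
\begin{equation}\label{expand}
\|f-\lambda_{q'}\|_{U^k}^{2^k}=\sum_A(-1)^{|A|}E_A,
\end{equation}
where
\[
E_A:=\frac1{N^{k+1}}\sum_{\bn\in NK\cap\Z^{k+1}}\prod_{\omega\in A}f(\phi_\omega(\bn))\prod_{\omega\notin A}\Lambda_{q'}(\phi_\omega(\bn)).
\]

\textbf{Part (1).} We may assume $y\le N^{1/2}$, as otherwise $q=q'$. Take $f=\lambda_q$. On $NK$ the summand agrees with a $q$-periodic function of size $(\log N)^{O(1)}$. Tile $\Z^{k+1}$ by cubes of side $q$. Those meeting the boundary of $NK$ contain $O(qN^k)$ points in all. By the Chinese remainder theorem,
\[
E_A=\vol(K)\prod_{p\mid q'}\beta_p\prod_{p\mid q/q'}\beta_p(A)+O(N^{-1/3}).
\]
By \eqref{beta}, the first product is $O(1)$ and the second is $1+O(1/y)$. So $E_A$ is independent of $A$ up to $O(y^{-1/2})$, and the main terms cancel in \eqref{expand}.

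\textbf{Part (2).} Fix $y$, and take $f=\theta$ and $q'=P(y)$. Replacing $\theta$ by $\Lambda'$ changes $E_A$ by $o(1)$. For each $\mathbf a\in[q']^{k+1}$, substitute $\bn=\mathbf a+q'\mathbf m$ and apply Theorem \ref{GTZ} to the forms in $\mathbf m$ indexed by $A$. The local factor at $p$ is $\prod_{\omega\in A}\Lambda_p(\phi_\omega(\mathbf a))$ if $p\le y$, and $\beta_p(A)$ if $p>y$. Summing over $\mathbf a$ gives
\[
E_A=\vol(K)\prod_{p\le y}\beta_p\prod_{p>y}\beta_p(A)+o_y(1).
\]
As before, $\|\theta-\lambda_{P(y)}\|_{U^k}^{2^k}\ll1/y+o_y(1)$. Part (1) with $q=W$ and the triangle inequality now show that $\limsup_{N\to\infty}\|\theta-\lambda_W\|_{U^k}^{2^k}\ll y^{-1/2}$, and $y$ is arbitrary.
\end{proof}

\section{The linear forms condition}

In this section $\bX$ is an arbitrary Gaussian system with $d$ coordinates. Our aim is to show that sieving by the primes in $(y,N^{1/\log y}]$ has little effect on averages along $\bX$.

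\begin{Theorem}[Pseudorandomness of rough numbers]\label{pseudo}
Let $y$ be large enough in terms of $d$, let $N$ be large enough in terms of $y$ and $\Psi$, and put $z=N^{1/\log y}$. If $P(y)\mid q_j\mid P(z)$ for each $j$, then
\[
\E\prod_{j=1}^d\lambda_{q_j}(X_j)=\E\prod_{j=1}^d\lambda_{P(y)}(X_j)+O(y^{-c}),
\]
and both expectations are $O(1)$. The implied constants do not depend on $y$.
\end{Theorem}

We first treat moduli that are small, although they may have large prime factors.

\begin{Lemma}[Small moduli]\label{small}
If $q_1,\dots,q_d\le N^{1/2}$ are squarefree and $y\ge2$, then
\[
\E\prod_{j=1}^d\lambda_{q_j}(X_j)=\E\prod_{j=1}^d\lambda_{(q_j,P(y))}(X_j)+O(y^{-c}),
\]
and both expectations are $O(1)$.
\end{Lemma}

\begin{proof}
Let $E(t)=\E\prod_j\lambda_{(q_j,P(t))}(X_j)$ for $t\ge2$. Pass from $E(t)$ to $E(t^2)$ by changing one factor at a time. By \eqref{mertens} every factor is $O(\log t)$, and by Lemma \ref{local}(1) each change has $U^d$ norm $O(t^{-1/2^{d+1}})$. Corollary \ref{bounded} gives
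\[
E(t^2)-E(t)\ll(\log t)^{d-1}t^{-1/2^{d+1}}\ll t^{-c}.
\]
Sum this over $t=y,y^2,y^4,\dots$, noting that $(q_j,P(t))=q_j$ for large $t$. This proves the formula. The bound follows on taking $y=2$, since $E(2)\le2^d$.
\end{proof}

Next we cut the average into progressions. Put
\[
H:=\lfloor N^{1/(5d^2)}\rfloor,\qquad n_j:=\lfloor X_j\rfloor.
\]

\begin{Lemma}[Short progressions]\label{prog}
There are non-zero integers $a_1,\dots,a_d=O(H^{2d})$ and an event $\mathcal G$ with the following properties. On $\mathcal G$ we have $n_j+ta_j\in[N]$ for all $j$ and all integers $0\le t\le H$, and
\[
\Delta:=\prod_{i<j}(a_in_j-a_jn_i)\ne0.
\]
Moreover, uniformly for functions $f_1,\dots,f_d$ on $[N]$ of size $O(\log N)$,
\[
\E\prod_{j=1}^df_j(X_j)=\E\Big(1_{\mathcal G}\,\frac1H\sum_{t\in[H]}\prod_{j=1}^df_j(n_j+ta_j)\Big)+o(1).
\]
\end{Lemma}

\begin{proof}
Fix $\bu\in\R^r$ with $|\psi_j(\bu)|\ge1$ for all $j$. By Dirichlet's theorem on simultaneous approximation, there are integers $1\le l\le H^{2d}$ and $a_1,\dots,a_d$ with $|l\psi_j(\bu)-a_j|\le H^{-2}$ for all $j$. Then $0<|a_j|\ll H^{2d}$.

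For $t\in[H]$ the vector $tl\bu$ has length $O(H^{2d+1})=O(N^{1/4})$. Translating $\bx$ by it therefore changes the law of $\bx$ by $O(N^{-3/4})$ in total variation, and so
\[
\E\prod_jf_j(X_j)=\E\frac1H\sum_{t\in[H]}\prod_jf_j\big(X_j+tl\psi_j(\bu)\big)+o(1).
\]
We discard three events.
\begin{itemize}
\item Some $X_j$ is within $1/H$ of an integer. This has probability $O(1/H)$.
\item Some $n_j$ is within $N^{1/2}$ of $0$ or of $N$. This has probability $O(N^{-1/2})$.
\item $\Delta=0$. This has probability $O(1/N)$, since, given $X_i$, the variable $n_j$ takes any specified value with probability $O(1/N)$.
\end{itemize}
They contribute $o(1)$, as the product is $O(\log^dN)$. Outside these events we have $\lfloor X_j+tl\psi_j(\bu)\rfloor=n_j+ta_j$ for all $t\in[H]$, and this integer lies in $[N]$ if and only if $n_j$ does. Let $\mathcal G$ be the event that none of the three occurs and $\bn\in[N]^d$.
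\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
Take $a_j$ and $\mathcal G$ from Lemma \ref{prog}, and set
\[
Q:=P\big(\tfrac1{20}\log N\big)\,|a_1\cdots a_d|,\qquad q_j':=(q_j,Q).
\]
By \eqref{mertens} we have $Q\ll N^{0.07}N^{2/5}$. So $P(y)\mid q_j'$ and $q_j'\le N^{1/2}$ for large $N$. In view of Lemma \ref{small}, it suffices to prove that
\begin{equation}\label{goal}
\E\prod_j\lambda_{q_j}(X_j)=(1+O(y^{-c}))\,\E\prod_j\lambda_{q_j'}(X_j)+o(1).
\end{equation}

Fix an outcome in $\mathcal G$. For $p\le z$ let $s_p$ be the number of $j$ with $p\mid q_j$. Let $\Omega_p$ be the set of classes $t$ modulo $p$ for which $p\mid n_j+ta_j$ for some such $j$, and put
\[
\kappa_p:=(1-1/p)^{-s_p}(1-|\Omega_p|/p).
\]
Either $\Omega_p$ has at most $d$ elements or it contains every class. Also $\log H/\log z\sim(\log y)/(5d^2)$. So Lemma \ref{FL} applies. Multiplying its conclusion by $H^{-1}\prod_jq_j/\varphi(q_j)\ll H^{-1}\log^dN$, and then doing the same with $q_j'$ in place of $q_j$, we obtain
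\begin{align}
\frac1H\sum_{t\in[H]}\prod_j\lambda_{q_j}(n_j+ta_j)&=(1+O(y^{-c}))\prod_{p\le z}\kappa_p+o(1),\label{s1}\\
\frac1H\sum_{t\in[H]}\prod_j\lambda_{q_j'}(n_j+ta_j)&=(1+O(y^{-c}))\prod_{p\le z,\ p\mid Q}\kappa_p+o(1).\label{s2}
\end{align}

If $p\nmid Q$ then each form $n_j+ta_j$ has exactly one root modulo $p$, and these roots are distinct unless $p\mid\Delta$. Hence $\kappa_p=1+O(p^{-2}+1_{p\mid\Delta}\,p^{-1})$ for such $p$. These primes all exceed $\frac1{20}\log N$. Since $0<|\Delta|\le N^{O(1)}$, only $O(\log N/\log\log N)$ of them divide $\Delta$. Therefore
\[
\prod_{p\le z,\ p\nmid Q}\kappa_p=1+O\Big(\frac1{\log\log N}\Big).
\]
As $y$ and $N$ are large, the left-hand side of \eqref{s1} is thus $1+O(y^{-c})$ times that of \eqref{s2}, plus $o(1)$, uniformly on $\mathcal G$. Both are non-negative, so taking expectations and using Lemma \ref{prog} gives \eqref{goal}.
\end{proof}

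\part{The main argument}\label{P3}

\section{Control by a Gowers norm}

We now extend Corollary \ref{bounded} to functions as large as the primes.

\begin{Theorem}[Generalised von Neumann theorem]\label{GvN}
Let $\bX$ be a Gaussian system, let $W$ be as in Theorem \ref{main}, and let $f_1,\dots,f_d:[N]\to\C$ satisfy $|f_j|\le\theta+\lambda_W$. Suppose that $y$ is large enough in terms of $d$, and that $N$ is large enough in terms of $y$, $\Psi$ and the function $w$. Then
\begin{align}
\E\prod_{j=1}^d|f_j(X_j)|&\ll(\log y)^d,\label{upper}\\
\Big|\E\prod_{j=1}^df_j(X_j)\Big|&\ll(\log y)^{O(1)}\Big(\min_j\|f_j\|_{U^d}+y^{-c}\Big),\label{control}
\end{align}
with implied constants depending only on $\Psi$.
\end{Theorem}

\begin{proof}
We may assume that the minimum is attained at $j=d$. Put
\[
z:=N^{1/\log y},\qquad\nu:=\tfrac12(\lambda_{P(z)}+\lambda_W),\qquad\lambda:=\lambda_{P(y)}.
\]
Our assumptions ensure that $y\le w\le z\le\sqrt N$. Since $\log N=\log y\log z$, the bounds \eqref{mertens} show that $\theta\le(\log y)\lambda_{P(z)}$. So the functions $g_j:=f_j/(2\log y)$ satisfy $|g_j|\le\nu$.

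Expanding $\nu$ and applying Theorem \ref{pseudo} gives the following fact about any fixed Gaussian system with at most $d2^{d-1}$ coordinates.
\begin{itemize}
\item[$(*)$] Apply either $\nu$ or $\lambda$ to each coordinate and take the expectation of the product. The result is $O(1)$, and up to $O(y^{-c})$ it does not depend on the choices made.
\end{itemize}
This proves \eqref{upper}. It also shows that $\E D(\nu)\ll1$, and that $\E V_i\ll1$ in Lemma \ref{CS}. (For $i=1$, apply $(*)$ to two independent copies of $X_1$.) Hence
\begin{equation}\label{step1}
\Big|\E\prod_jg_j(X_j)\Big|^{2^{d-1}}\ll S(g_d;\nu).
\end{equation}

We now replace $\nu$ by $\lambda$. Neither $D(g_d)$ nor $D(\nu)$ involves $t_d^0$, and $|D(g_d)|\le D(\nu)$. Write $M'$ for $M$ with $t_d^1$ in place of $t_d^0$. By the Cauchy--Schwarz inequality,
\begin{align*}
|S(g_d;\nu)-S(g_d;\lambda)|^2&\le\E D(\nu)\cdot\E\Big(D(\nu)\big|\E_{t_d^0}(M(\nu)-M(\lambda))\big|^2\Big)\\
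&\ll\E\Big(D(\nu)\big(M(\nu)-M(\lambda)\big)\big(M'(\nu)-M'(\lambda)\big)\Big).
\end{align*}
Multiplying out gives four terms, two of each sign. Each term has exactly one factor, $\nu$ or $\lambda$, for every coordinate of the doubled system. By $(*)$ they cancel up to $O(y^{-c})$.

Finally $\|\lambda\|_\infty\ll\log y$, so Lemma \ref{CS}(2) gives
\[
S(g_d;\nu)=S(g_d;\lambda)+O(y^{-c})\ll(\log y)^{O(1)}\|g_d\|_{U^d}^{2^{d-1}}+y^{-c}.
\]
Together with \eqref{step1}, this proves \eqref{control}.
\end{proof}

\section{From inequalities to Gaussian systems}

From now on $L$ is as in Theorem \ref{main}, and implied constants may depend on $L$ and $\varepsilon$. Fix a linear isometry $\Psi:\R^{d-m}\to\ker L\subset\R^d$. A linear relation between two coordinates of $\Psi$ would be a non-zero vector in $(\ker L)^\perp$ supported on at most two coordinates. As $(\ker L)^\perp$ is the row space of $L$, there is no such relation. So $\bX=\Psi(\bx)+\bb$ is a Gaussian system for every $\bb$.

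For $f:[N]\to\C$ and $\alpha\in\R$, let $f^\alpha$ be the function $n\mapsto f(n)e(\alpha n)$ on $[N]$.

\begin{Lemma}[Transfer]\label{transfer}
Let $F$ and $G$ be as in Theorem \ref{main}, and let $\eta>0$. There is a constant $C_\eta$, depending only on $\eta$, $L$, $\varepsilon$ and $\sigma$, such that for all $\bv$ and all $f_1,\dots,f_d:[N]\to\C$,
\[
|T^{L,\bv}_{F,G,N}(f_1,\dots,f_d)|\ll C_\eta\sup_{\bb,\boldsymbol\alpha}\Big|\E\prod_{j=1}^df_j^{\alpha_j}(X_j)\Big|+\Big(\eta+\frac1N\Big)\sup_{\bb}\E\prod_{j=1}^d|f_j(X_j)|.
\]
\end{Lemma}

\begin{proof}
Write the sum over $\bn$ as the integral over $\R^d$ of the corresponding step function. Parametrise $\R^d$ as $\Psi(\bx)+\bb$, with $\bx\in\R^{d-m}$ and $\bb\in(\ker L)^\perp$. Let $\|L\|$ be the operator norm of $L$ for the $\ell^\infty$ norms. The integrand vanishes unless $\bb$ lies in
\[
\mathcal B:=\{\bb\in(\ker L)^\perp:\|L\bb+\bv\|_\infty\le\varepsilon+\|L\|\},
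\]
a set of $m$-dimensional measure $O(1)$.

Let $\gamma$ be the standard Gaussian density on $\R^{d-m}$. The Gaussian vector $\bx=\Psi^T\bX$ has density $N^{m-d}\gamma(\bx/N)$. Hence, with $n_j=\lfloor X_j\rfloor$,
\[
T^{L,\bv}_{F,G,N}(f_1,\dots,f_d)=\int_{\mathcal B}\E\Big(\frac{F(\bn/N)G(L\bn+\bv)}{\gamma(\Psi^T\bX/N)}\prod_jf_j(X_j)\Big)\,d\bb.
\]
Put $R=\varepsilon+2\|L\|$. Whenever $\bb\in\mathcal B$ and the product is non-zero, the point $(\bn/N,L\bn+\bv)$ lies in the box $[0,1]^d\times[-R,R]^m$. The fraction then equals $\Phi(\bn/N,L\bn+\bv)+O(1/N)$, where
\[
\Phi(\bs,\bu):=F(\bs)G(\bu)/\gamma(\Psi^T\bs).
\]

On this box $\Phi$ is bounded and has Lipschitz constant $O_\sigma(1)$. Extend it to a periodic Lipschitz function by reflection, and take a Fej\'er mean. This gives a trigonometric polynomial within $\eta$ of $\Phi$ on the box, the moduli of whose coefficients sum to at most some $C_\eta$. At the point $(\bn/N,L\bn+\bv)$, each character in this polynomial equals a constant of modulus $1$ times $\prod_je(\alpha_jn_j)$, for some $\boldsymbol\alpha\in\R^d$. The lemma follows.
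\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The matrix $L$ still has rank $m$ after any one column is deleted, since its row space contains no non-zero vector supported on one coordinate. Given $j$, choose $m$ independent columns other than the $j$th. Once the other $d-m$ coordinates of $\bn$ are fixed, the condition $\|L\bn+\bv\|_\infty\le\varepsilon$ leaves $O(1)$ choices for these $m$ coordinates. So, for every $j$ and $a$,
\begin{equation}\label{trivial}
|\{\bn\in[N]^d:n_j=a,\ \|L\bn+\bv\|_\infty\le\varepsilon\}|\ll N^{d-m-1}.
\end{equation}
Abbreviate $T^{L,\bv}_{F,G,N}$ to $T$. By \eqref{trivial}, replacing $\Lambda'$ by $\theta$ changes $T(\Lambda',\dots,\Lambda')$ by $O(N^{-1/2}\log^dN)$.

The difference $T(\theta,\dots,\theta)-T(\lambda_W,\dots,\lambda_W)$ telescopes into $d$ terms $T(f_1,\dots,f_d)$, in each of which one function is $\theta-\lambda_W$ and the others are $\theta$ or $\lambda_W$. Apply Lemma \ref{transfer} to such a term. Bound the second supremum by \eqref{upper}, using one fixed admissible value of $y$. Bound the first by \eqref{control}, which is possible because passing from $f$ to $f^\alpha$ alters neither $|f|$ nor $\|f\|_{U^d}$. For every $\eta>0$, every large $y$ and all sufficiently large $N$, we get
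\[
|T(f_1,\dots,f_d)|\ll C_\eta(\log y)^{O(1)}\big(\|\theta-\lambda_W\|_{U^d}+y^{-c}\big)+\eta+\frac1N,
\]
uniformly in $F$, $G$ and $\bv$. By Lemma \ref{local}(2) the Gowers norm is $o(1)$. Let $N\to\infty$, then $y\to\infty$, and finally $\eta\to0$.
\end{proof}

\part{Final deductions}\label{P4}

\section{Sharp cut-offs}

In this section $L$ satisfies the hypotheses of Theorem \ref{irrational}. Since $w$ may grow as slowly as we please in Theorem \ref{main}, it is enough to evaluate the local model for a fixed modulus.

\begin{Lemma}\label{poisson}
Fix a squarefree $q$ and smooth compactly supported functions $F$ on $\R^d$ and $G$ on $\R^m$. Then, uniformly in $\bv$,
\[
\sum_{\bn\in\Z^d}F(\bn/N)G(L\bn+\bv)\prod_{j=1}^d\Lambda_q(n_j)=\int_{\R^d}F(\bx/N)G(L\bx+\bv)\,d\bx+o(N^{d-m}).
\]
\end{Lemma}

\begin{proof}
The function $\prod_j\Lambda_q(n_j)$ is $q$-periodic and non-negative, with mean $1$. By Fourier expansion and Poisson summation, the left-hand side equals $N^{d-m}\sum_{\bxi\in q^{-1}\Z^d}a(\bxi)J(\bxi)$, where $a(\mathbf0)=1$, $|a(\bxi)|\le1$ and
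\begin{align*}
J(\bxi)&:=\frac1{N^{d-m}}\int_{\R^d}F(\bx/N)G(L\bx+\bv)e(\bxi\cdot\bx)\,d\bx\\
&=\int_{(\ker L)^\perp}\int_{\R^{d-m}}F(\Psi\bs+\bb/N)G(L\bb+\bv)\,e(N\Psi^T\bxi\cdot\bs+\bxi\cdot\bb)\,d\bs\,d\bb.
\end{align*}
The amplitude in the last integral has bounded derivatives and support of bounded measure, uniformly in $N$ and $\bv$. Integration by parts gives $J(\bxi)\ll(1+|\bxi|+N|\Psi^T\bxi|)^{-d-1}$. The kernel of $\Psi^T$ is the row space of $L$, which contains no non-zero rational vector. By dominated convergence, $\sum_{\bxi\ne\mathbf0}|J(\bxi)|=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irrational}]
Put
\[
\Sigma:=\sum_{\bn\in[N]^d}1_{[-\varepsilon,\varepsilon]^m}(L\bn+\bv)\prod_j\Lambda'(n_j),\qquad\mathcal I:=\int_{[0,N]^d}1_{[-\varepsilon,\varepsilon]^m}(L\bx+\bv)\,d\bx.
\]
Fix a small $\delta>0$. Choose smooth $[0,1]$-valued functions with $F^-\le1_{(0,1]^d}\le F^+$ and $G^-\le1_{[-\varepsilon,\varepsilon]^m}\le G^+$, which agree with these indicators except within $\delta$ of the boundary of the box. Let $\mathcal I^\pm=\int F^\pm(\bx/N)G^\pm(L\bx+\bv)\,d\bx$, so that $\mathcal I^-\le\mathcal I\le\mathcal I^+$.

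By a diagonal argument, Lemma \ref{poisson} holds for both pairs $(F^\pm,G^\pm)$ with $q=W$, provided that $w$ tends to infinity slowly enough. Apply Theorem \ref{main} with this $w$, with $F\equiv1$ and with $G=G^\pm$. Since $F^-(\bn/N)\le1_{[N]^d}(\bn)\le F^+(\bn/N)$, we obtain
\[
\mathcal I^--o(N^{d-m})\le\Sigma\le\mathcal I^++o(N^{d-m}).
\]

The integrands of $\mathcal I^+$ and $\mathcal I^-$ differ only where some $x_j$ is within $\delta N$ of $0$ or $N$, or where $L\bx+\bv$ lies in a set of measure $O(\delta)$. Integrating first over $m$ suitable coordinates, as in the proof of \eqref{trivial}, we find that $\mathcal I^+-\mathcal I^-\ll\delta N^{d-m}$ and $\mathcal I\ll N^{d-m}$. As $\delta$ is arbitrary, $\Sigma=\mathcal I+o(N^{d-m})$.

It remains to remove the weights. By \eqref{trivial}, only $O(N^{d-m}(\log N)^{-d-1})$ solutions have a coordinate below $N(\log N)^{-d-1}$, and these are negligible in both the weighted and the unweighted count. Every other prime solution has weight $(1+o(1))\log^dN$. Dividing by $\log^dN$ completes the proof.
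\end{proof}

\end{document}
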